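# Holomorphic Morse inequalities on arbitrary compact complex spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Witten's equivariant holomorphic Morse inequalities were proved by Mathai and Wu for Kähler manifolds. Wu extended them to complex manifolds on which every orbit has limits and the orbits form no cycles. We prove inequalities for every compact complex space, every holomorphic $\mathbb C^*$-action or single automorphism, and every equivariant coherent sheaf. The local terms form a holomorphic Conley index, which we show has finite multiplicities. We compute this index at isolated fixed points with arbitrary singularities, and bound it explicitly at hyperbolic closed orbits. We also prove a converse to Wu's theorem, obtain a non-Kähler vanishing theorem of Carrell–Lieberman type, and answer negatively a question of Wu on the weak inequalities.

## 1. Introduction

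### 1.1 Known results

For polynomials in $t$, write $A\preceq B$ if $B-A=(1+t)Q$, where $Q$ has nonnegative coefficients. For formal series in $z^{\pm1}$ we apply this to each coefficient of $z^m$.

A holomorphic circle action on a compact complex manifold $X$ and a vector bundle $E$ extends to $\mathbb C^*$. It acts on sections by $(g\cdot s)(x)=g\,s(g^{-1}x)$. In the graded character $\operatorname{ch}$, the variable $t$ records the degree and $z$ the weight. At an isolated fixed point $p$ with tangent weights $\nu_j$, of which $u$ are negative, put

$$M_p(E)=t^{u}\operatorname{ch}(E_p)\prod_{\nu_j>0}\frac1{1-z^{-\nu_j}}\prod_{\nu_j<0}\frac{z^{\nu_j}}{1-z^{\nu_j}},\tag{1}$$

expanded in powers of $z^{-1}$. Witten's *strong inequalities* [Wi] are

$$\operatorname{ch}H^*(X,E)\preceq\sum_pM_p(E).\tag{2}$$

The *weak inequalities* are obtained by replacing $\preceq$ with coefficientwise $\le$. Reversing the action gives a second set of inequalities.

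- Mathai and Wu [MW] proved (2) for Kähler $X$ with finite nonempty fixed set. Wu [Wu1] treated tori and non-abelian groups. Wu and Zhang [WZ] allowed non-isolated fixed points.
- The best result for manifolds is due to Wu [Wu2]. It replaces the Kähler condition by two hypotheses. First, every orbit *leaves* a point $\lim_{g\to\infty}gx$ and *arrives* at a point $\lim_{g\to0}gx$. Second, there is no *cycle*, that is, no cyclic sequence of non-fixed orbits, each arriving at the fixed component that the next one leaves. The second condition is filterability of the Białynicki-Birula decomposition; see also [GL].
- Wu [Wu1, §4] showed that (2) fails on a toric threefold of Jurkiewicz [Ju]. The weak inequalities hold for the bundle in that example, and he left open whether they hold without the Kähler condition.
- Jayasinghe [Ja] proved inequalities for $L^2$ cohomology on stratified spaces with suitable Kähler wedge metrics and isolated fixed points. He discusses conjectural inequalities for coherent cohomology, refining the Baum–Fulton–Quart formula. For algebraic actions with a filterable stratification, closely related local cohomology methods appear in [T, HL].

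### 1.2 Results

Let $X$ be a compact complex space, possibly singular or non-reduced, and let $f$ be an automorphism of $X$. Let $F$ be a coherent sheaf with an isomorphism $\varphi:f^*F\to F$. Then $T=\varphi\circ f^*$ acts on cohomology. For a graded space $H$ with an operator $T$, let $H_\lambda=\bigcup_n\ker(T-\lambda)^n$ and

$$P_\lambda(H)=\sum_q t^q\dim H^q_\lambda .$$

For a $\mathbb C^*$-action and a $\mathbb C^*$-equivariant sheaf, **we always take $f$ to be the action of $1/2$**. Then $T$ is the action of $2$, and weight $m$ corresponds to $\lambda=2^m$. We put $\operatorname{ch}H=\sum_mP_{2^m}(H)z^m$.

Let $\omega(x)$ and $\alpha(x)$ be the limit sets of $f^n(x)$ as $n\to+\infty$ and $n\to-\infty$. Following Conley [C], a *Morse decomposition* is a sequence $S_1,\dots,S_r$ of disjoint compact invariant sets with the following property: for each $x\notin\bigcup S_i$ there are $i<j$ with $\omega(x)\subset S_i$ and $\alpha(x)\subset S_j$. The *Morse sets* $S_i$ need not be analytic, and may contain cycles or arbitrary recurrence. For a Morse set $S$, define

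$$W(S)=\{x:\alpha(x)\subset S\},\qquad I^q(S,F)=H^q_c\big(W(S),F\big).$$

Here and below, cohomology of a subset has coefficients in the topological restriction of the sheaf.

**Theorem A.** *For every Morse decomposition and every $\lambda\in\mathbb C^*$:*

1. *The space $I^*(S_i,F)$, with its operator $T$, depends only on the germ of $(X,f,F,\varphi)$ along $S_i$.*
2. *The space $I^*(S_i,F)_\lambda$ is finite-dimensional.*
3. $P_\lambda\big(H^*(X,F)\big)\preceq\sum_iP_\lambda\big(I^*(S_i,F)\big)$.

Two more definitions are needed to make the terms explicit.

At a fixed point $p$ of a $\mathbb C^*$-action, let $\mathfrak a_p\subset\mathcal O_{X,p}$ be the ideal generated by the homogeneous germs of positive weight. Using local cohomology of the stalk, put

$$M_p(F)=\operatorname{ch}H^*_{\mathfrak a_p}(F_p).\tag{3}$$

This agrees with (1) for a vector bundle at a smooth isolated fixed point (see §4).

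Call $S$ *hyperbolic of index $u$* if it is a compact complex submanifold of the smooth locus and there is an invariant holomorphic splitting

$$TX|_S=TS\oplus N^s\oplus N^u,\qquad\operatorname{rk}N^u=u,$$

into bundles of constant rank such that:

- the maps $df^n$, $n\in\mathbb Z$, are uniformly bounded on $TS$;
- $df^n|_{N^s}$ and $df^{-n}|_{N^u}$ tend to zero exponentially as $n\to+\infty$.

Hyperbolic periodic orbits are examples. So are the fixed components of a $\mathbb C^*$-action on a manifold. Put

$$\mathcal N=\operatorname{Sym}(N^s)^*\otimes\operatorname{Sym}N^u\otimes\det N^u .$$

Cohomology with coefficients in $\mathcal N$ means the direct sum over the symmetric powers.

**Theorem B.** *Let $S$ be a Morse set.*

1. *If $S=\{p\}$ is a fixed point of a $\mathbb C^*$-action, then $\operatorname{ch}I^*(S,F)=M_p(F)$. No smoothness or local freeness is needed.*
2. *If $S$ is hyperbolic of index $u$ and $F$ is a vector bundle $E$ near $S$, then*
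$$P_\lambda\big(I^*(S,F)\big)\preceq t^uP_\lambda\big(H^*(S,E|_S\otimes\mathcal N)\big),$$
*where $E|_S$ is the restricted vector bundle. The right side is finite, and equality holds if $S$ is a finite set.*
3. *In the setting of part 2, let $S=\mathbb C^*x\cong\mathbb C^*/\Gamma$ be a compact non-fixed orbit, hence an elliptic curve. Let $r_m(S)$ be the multiplicity of the character $g\mapsto g^m$ among the composition factors of the $\Gamma$-module $E_x\otimes\mathcal N_x$. Then $r_m(S)<\infty$ and*
$$\operatorname{ch}I^*(S,F)\preceq(1+t)\,t^u\sum_m r_m(S)z^m .$$

Thus for **every** $\mathbb C^*$-action and every Morse decomposition,

$$\operatorname{ch}H^*(X,F)\preceq\sum_pM_p(F)+(1+t)\sum_Ot^{u(O)}\sum_mr_m(O)z^m+\sum_S\operatorname{ch}I^*(S,F).\tag{4}$$

Here $p$ runs over the Morse sets covered by B(1), $O$ over those covered by B(3), and $S$ over the rest. Under Wu's hypotheses the fixed components form a Morse decomposition. Theorems A and B(2) then give the circle-action inequalities of [MW, WZ, Wu2] on compact manifolds.

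The next theorem decides when the fixed points alone suffice.

**Theorem C.** *Let $\mathbb C^*$ act on a compact complex space $X$ with finitely many fixed points, and suppose every orbit has both limits. The following are equivalent.*

- *(a) There is no cycle.*
- *(b) For every equivariant coherent $F$, the $M_p(F)$ have finite coefficients and $\operatorname{ch}H^*(X,F)\preceq\sum_pM_p(F)$.*
- *(c) For every equivariant coherent $F$, $\operatorname{ch}H^*(X,F)\le\sum_pM_p(F)$.*

*If $X$ is smooth, they are also equivalent to:*

- *(d) For every $X'$ obtained from $X$ by successively blowing up invariant submanifolds, and every equivariant line bundle $L$ on $X'$, the weak Wu–Zhang inequalities hold:*
$$\operatorname{ch}H^*(X',L)\le\sum_Zt^{u(Z)}\operatorname{ch}H^*(Z,L|_Z\otimes\mathcal N),$$
*where $Z$ runs over the fixed components of $X'$.*

**Corollary D.** *Suppose an automorphism of a compact complex manifold $X$ has a Morse decomposition into hyperbolic sets $S_i$ of indices $u_i$. Then its eigenvalues on Dolbeault cohomology have modulus one, and for every $p$,*

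$$\sum_qh^{p,q}(X)t^q\preceq\sum_i\sum_qh^{p-u_i,q}(S_i)\,t^{q+u_i}.$$

*In particular, $h^{p,q}(X)=0$ when $|p-q|>\max_i\dim S_i$.*

This is a non-Kähler counterpart of the Carrell–Lieberman theorem [CL]. It applies to actions without any fixed point.

**Proposition E.** *There is a smooth complete toric threefold, with a $\mathbb C^*$-action having isolated fixed points, on which an equivariant line bundle violates the weak inequalities.*

This answers the question in [Wu1, §4].

### 1.3 Scope and sources of ideas

For a general Morse set we prove finiteness and locality, but give no closed formula. For the trivial decomposition $S_1=X$, the inequality is a tautology. We do not treat the $L^2$ cohomology of [Ja].

Compactly supported cohomology of Białynicki-Birula cells is used in [Wu2]. The closed-orbit terms are analogues of Smale's [S]; see [DR] for a spectral approach in de Rham theory. Compactness of holomorphic transfer operators goes back to Ruelle [R], and is applied to Hopf manifolds in [OV]. The nuclear lifting argument in §2 follows the method of Kiehl and Verdier [KV]. The ordered blow-ups in §7 are suggested by Hironaka's non-projective threefold.

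## 2. A finiteness theorem

Fix $\lambda\ne0$. Call a $\mathbb C[T]$-module $M$ *$\lambda$-tame* if $M=M_\lambda\oplus M'$ as modules, with $M_\lambda$ finite-dimensional and $T-\lambda$ bijective on $M'$. Call it *$\lambda$-null* if $T-\lambda$ is bijective on $M$.

**Lemma 2.1.**

1. *Kernels, cokernels and extensions of $\lambda$-tame modules are $\lambda$-tame, and $M\mapsto M_\lambda$ is exact on such modules.*
2. *If $M$ is $\lambda$-tame, so is $M[T^{-1}]$, with the same $\lambda$-part.*
3. *If $M$ is $\lambda^N$-tame for $T^N$, then it is $\lambda$-tame for $T$.*

*Proof.* The two summands are the kernel and image of a high power of $T-\lambda$, so every homomorphism respects them. This gives the claims on kernels, cokernels and exactness. If $T-\lambda$ is nilpotent on one of two modules $A,B$ and bijective on the other, then it is both nilpotent and bijective on $\operatorname{Ext}^1_{\mathbb C[T]}(A,B)$. That group therefore vanishes, which handles extensions.

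For (2), $T$ is invertible on $M_\lambda$, and $T-\lambda$ stays bijective on $M'[T^{-1}]$. For (3), both summands for $T^N$ are $T$-invariant, and $T-\lambda$ divides $T^N-\lambda^N$. ∎

Consider a finite long exact sequence $\cdots\to A^q\to B^q\to C^q\to A^{q+1}\to\cdots$ of modules in degrees $q\geq0$. If two of $A,B,C$ are $\lambda$-tame, then so is the third, and

$$P_\lambda(B)\preceq P_\lambda(A)+P_\lambda(C).\tag{5}$$

The coefficients of $Q$ are the ranks of the connecting maps on $\lambda$-parts.

We use the following standard facts.

- Sections of a coherent sheaf on a second countable complex space form a nuclear Fréchet space. Pullbacks and sheaf morphisms are continuous, and restriction to a relatively compact open subset is compact [GR, KV].
- A continuous linear map from a nuclear space to a Banach space is nuclear [Tr, Ch. 50].
- A Fréchet space with a compact endomorphism is $\lambda$-tame for all $\lambda\neq0$, and $\lambda$-null for large $|\lambda|$ (Riesz theory, [L]).

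**Proposition 2.2.** *Let $U$ be a second countable complex space and $h:U\to U$ a holomorphic map with relatively compact image. Let $G$ be a coherent sheaf with a morphism $h^*G\to G$. Then each $H^q(U,G)$ is $\lambda$-tame for all $\lambda\ne0$, and $\lambda$-null for large $|\lambda|$.*

The cohomology need not be Hausdorff, so we construct a compact operator on cochains.

*Proof.* Let $V$ be a nuclear Fréchet space and $V'$ a Fréchet space. Let $\mathcal B(V,V')$ be the space of linear maps sending some neighbourhood of $0$ to a bounded set. Such a map factors through a Banach space. It therefore has the form

$$v\mapsto\sum_n c_n\ell_n(v)v'_n,$$

with $\sum|c_n|<\infty$, $(\ell_n)$ equicontinuous, and $v'_n\to0$. In particular it is compact.

Null sequences lift through surjections of Fréchet spaces, so these maps lift too. Moreover, an element of $\mathcal B(V,V')$ with values in a closed subspace $V''$ belongs to $\mathcal B(V,V'')$. Hence $\mathcal B(V,-)$ preserves exact complexes of Fréchet spaces.

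Choose a countable Stein cover $\mathcal U$ of $U$. Cover $\overline{h(U)}$ by a finite family $\mathcal U'$ of open sets, each relatively compact in a member of $\mathcal U$. Choose a countable Stein cover $\mathcal V$ refining both $\mathcal U$ and $h^{-1}\mathcal U'$.

Let $C$ and $D$ be the Čech complexes of $G$ for $\mathcal U$ and $\mathcal V$, truncated in some degree $N\ge q$ by taking cocycles in that degree. They are finite complexes of nuclear Fréchet spaces. Refinement gives a quasi-isomorphism $\rho:C\to D$. Pullback gives a chain map $a:C\to D$, and $T=H(\rho)^{-1}H(a)$. Each component of $a$ is compact, because it factors through restriction to $\mathcal U'$.

The cone of $\rho$ is exact and $C$ has finite length. So the map of Hom-complexes

$$\rho_*:\mathcal B^\bullet(C,C)\to\mathcal B^\bullet(C,D)$$

is a quasi-isomorphism. Hence $a$ is homotopic to $\rho K$ for a chain map $K:C\to C$ with compact components. This $K$ induces $T$ on cohomology. Apply Riesz theory to each $C^j$, and then Lemma 2.1(1). ∎

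## 3. Proof of Theorem A

We first recall the dynamical facts we need, which are due to Conley.

Call a compact invariant set $A$ an *attractor* if it has a compact neighbourhood $K$ with $\bigcap_{n\ge0}f^nK=A$. The sets $K_n=\bigcap_{j=0}^nf^jK$ then decrease to $A$, so $K_n\subset f^{-1}K$ for some $n$. For this $n$,

$$fK_n=K\cap fK_n=K_{n+1}\subset K_n.$$

Thus $U=\operatorname{int}K_n$ satisfies $fU\subset U$. The sets $f^jU$ form a neighbourhood basis of $A$, and $f^NU\Subset U$ for large $N$. The basin $\{x:\omega(x)\subset A\}=\bigcup_jf^{-j}U$ is open.

Write $W_i=W(S_i)$ and $A_i=W_1\cup\dots\cup W_i$, so that $A_0=\emptyset$ and $A_r=X$.

**Lemma 3.1.** *Each $A_i$ is an attractor. Each $S_i$ is an attractor for $f^{-1}|_{A_i}$, with basin $W_i$.*

*Proof.* Take a compact neighbourhood of $S_r$ missing the other Morse sets. A point whose forward orbit stays in it has $\omega(x)\subset S_r$, and so lies in $S_r$. Thus $S_r$ is an attractor for $f^{-1}$. Its basin $W_r$ is open, so $A_{r-1}$ is compact. Descending induction gives the second assertion and the compactness of every $A_i$.

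Now take a compact neighbourhood of $A_i$ missing all $S_j$ with $j>i$. A point whose backward orbit stays in it belongs to $A_i$. So $A_i$ is an attractor. ∎

*Locality.* Let $K$ be a compact neighbourhood of $S_i$ missing the other Morse sets. By Lemma 3.1, $S_i$ has arbitrarily small open neighbourhoods $V\subset K$ in $W_i$ with $f^{-1}V\subset V$ and $W_i=\bigcup_nf^nV$. Since

$$V\subset\{x:f^{-n}x\in K\text{ for all }n\ge0\}\subset W_i,\tag{6}$$

the germ of $W_i$ along $S_i$ is determined by the germ of $f$. Furthermore,

$$H_c^*(W_i,F)=\varinjlim H^*_c(f^nV,F).$$

Pullback by $f^n$ identifies this with the direct limit of iterates of the map

$$H_c^*(V,F)\to H_c^*(f^{-1}V,F)\to H^*_c(V,F),$$

which is pullback followed by extension by zero. This map also induces $T$ on the limit. Part (1) follows.

*Finiteness and the inequality.* Choose $U$ as above for the attractor $A_i$. Apply Proposition 2.2 to $f^N|_U$ and use Lemma 2.1(3). This shows that $H^*(U,F)$ is $\lambda$-tame for all $\lambda\ne0$, and $\lambda$-null for large $|\lambda|$. The same then holds for

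$$H^*(A_i,F)=\varinjlim H^*(f^nU,F)\cong H^*(U,F)[T^{-1}].$$

Now use the exact sequences

$$\cdots\to I^q(S_i,F)\to H^q(A_i,F)\to H^q(A_{i-1},F)\to\cdots,$$

which are finite because $X$ has finite topological dimension. They give:

$$I^*(S_i,F)\text{ is }\lambda\text{-tame for all }\lambda\ne0,\text{ and }\lambda\text{-null for large }|\lambda|.\tag{7}$$

This proves (2). Adding the inequalities (5) over $i$ proves (3). ∎

## 4. Fixed points: proof of Theorem B(1)

Put $W=W(\{p\})$. The maximal ideal $\mathfrak m_p$ has homogeneous generators: lift a weight basis of $\mathfrak m_p/\mathfrak m_p^2$ and take Fourier components under the circle.

A homogeneous germ $h$ of weight $b$ satisfies $h\circ f=2^bh$. It extends to a section of the topological restriction of $\mathcal O_X$ to $W$, given near $w$ by $2^{bn}h\circ f^{-n}$ for large $n$. If $h\in\mathfrak m_p$ and $b\le0$, letting $n\to\infty$ shows that $h$ takes the value zero everywhere on $W$.

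Choose homogeneous generators $y_1,\dots,y_l$ of $\mathfrak a_p$, of weights $b_j>0$. At a common zero of the $y_j$ in $W$ near $p$, all homogeneous generators of $\mathfrak m_p$ vanish. By invariance, $p$ is the only common zero in $W$.

Consider the equivariant complex of sheaves on $W$

$$\mathcal K:\quad F\to\bigoplus_jF[y_j^{-1}]\to\bigoplus_{j<k}F[(y_jy_k)^{-1}]\to\cdots.$$

It is exact away from $p$, where some $y_j$ is a unit. Its stalk at $p$ computes local cohomology. Hence $\mathbb H_c^*(W,\mathcal K)=H^*_{\mathfrak a_p}(F_p)$.

Let $y$ be a nonempty product of the $y_j$, of weight $b>0$. Then $F[y^{-1}]$ is the direct limit of copies of $F$ under multiplication by $y$. On the $k$-th copy, the operator is $2^{-kb}T$. By (7), $2^{-kb}T-\lambda$ is bijective on $H_c^*(W,F)$ for all large $k$. Compactly supported cohomology commutes with direct limits, so $H^*_c(W,F[y^{-1}])$ is $\lambda$-null.

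The projection $\mathcal K\to F$ therefore induces an isomorphism on $\lambda$-parts of cohomology. ∎

Suppose $p$ is a smooth isolated fixed point and $F=E$ is locally free. Take homogeneous coordinates $x_i$ of negative weight and $y_1,\dots,y_u$ of positive weight. The coordinate weights are the numbers $-\nu_j$. Local cohomology is then concentrated in degree $u$, where it equals

$$E_p\otimes\mathbb C\{x\}\otimes(y_1\cdots y_u)^{-1}\mathbb C[y_1^{-1},\dots,y_u^{-1}].$$

So (3) reduces to (1).

## 5. Hyperbolic sets

Fix a Morse set $S=S_i$, and write $W=W_i$, $A=A_i$ and $A'=A_{i-1}$. Let $\Omega$ be an invariant open set with $W\subset\Omega\subset X\setminus A'$. Then $W$ is closed in $\Omega$.

### 5.1 A vanishing lemma

**Lemma 5.1.** *Let $Y$ be a complex manifold of dimension at most $d$ with an automorphism, also denoted $f$. Let $\pi:Y\to\Omega$ be a proper equivariant holomorphic map. Let $G$ be an equivariant vector bundle on $Y$, with structure maps $\varphi^n_y:G_{f^ny}\to G_y$. Suppose that, for some Hermitian metrics and some $N\geq1$,*

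$$\|\varphi^N_y\|\max(1,\|df^N_y\|)^d<|\lambda|^N\quad\text{for all }y\in\pi^{-1}S.\tag{8}$$

*Then $H^*_c(\pi^{-1}W,G)$ is $\lambda$-null.*

*Proof.* Let $\mathcal A^q$ be the sheaf of continuous $G$-valued $(0,q)$-forms whose distributional $\bar\partial$ is continuous. The Dolbeault lemma holds for continuous forms, so $\mathcal A^\bullet$ is a fine resolution of $G$. It suffices to show that each $\Gamma_c(\pi^{-1}W,\mathcal A^q)$ is $\lambda$-null.

Consider pairs of forward-invariant open sets $U\supset A$ and $U'\supset A'$ such that $B=\overline{U\setminus U'}$ lies in $\Omega$ and meets no Morse set other than $S$. For a given $U'$, every sufficiently small $U$ has this property.

Let $\mathcal E(U,U')$ be the Banach space of sections $\beta$ of $\mathcal A^q$ over $\pi^{-1}U$ which vanish over $U'$ and have finite norm $\sup|\beta|+\sup|\bar\partial\beta|$. We claim that, as the pairs shrink,

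$$\Gamma_c(\pi^{-1}W,\mathcal A^q)=\varinjlim\mathcal E(U,U').\tag{9}$$

Given a section on the left, choose $U'$ whose closure misses the image of its support. Extend the section to a neighbourhood of $\pi^{-1}W$. Choose an open neighbourhood $V\Subset\Omega$ of $A\setminus U'$ over whose closure the extension is defined. The part of the support lying over $\overline V\cap\overline{U'}$ has compact image disjoint from $A$. Take $U\subset V\cup U'$ missing this image, and glue the extension to zero over $U'$. This proves surjectivity in (9). For injectivity, a form with zero germ along $\pi^{-1}W$ vanishes over a smaller $U$, because $\pi$ is proper.

The operator $T$ is bounded on $\mathcal E(U,U')$. By (8) and properness, there are $\theta<|\lambda|$ and a neighbourhood $V_0$ of $S$ over which the left side of (8) is at most $\theta^N$.

A full orbit contained in $B$ has both limit sets in $S$, and so lies in $S$. By compactness, $\bigcap_{|j|\le j_0}f^jB\subset V_0$ for some $j_0$.

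If $T^n\beta$ or $\bar\partial T^n\beta$ is nonzero at $y$, then $\pi y,f\pi y,\dots,f^n\pi y$ all lie in $B$. All but the first and last $j_0$ of these points therefore lie in $V_0$. Dividing the orbit segment into blocks of length $N$ gives $\|T^n\|\le C\theta^n$.

So $T-\lambda$ is invertible on every $\mathcal E(U,U')$, by a Neumann series. It is therefore invertible on the limit (9). ∎

### 5.2 Proof of Theorem B(2)

Take $\Omega$ to be the set of points of $X\setminus A'$ at which $X$ is smooth and $F$ is locally free. It contains $W$ by invariance. Write $E=F|_\Omega$.

**Step 0: $W$ is a complex submanifold.** By the unstable manifold theorem for normally hyperbolic submanifolds [HPS, Theorem 4.1], the points whose backward orbits stay close to $S$ form, near $S$, a $C^1$ submanifold tangent to $TS\oplus N^u$. By (6) and invariance, $W$ is a $C^1$ submanifold.

Choose $c\geq1$ and $N$ such that, on $W$ near $S$, the map $df^{-N}$ has norm at most $c$ on $TW$ and expands every vector of $TX/TW$ by a factor at least $2c$. Let $v\in TW$, and let $J$ be the complex structure. Then

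$$|df^{-Nn}Jv|=|df^{-Nn}v|=O(c^n).$$

This forces $Jv\in TW$. Hence $W$ is a complex submanifold.

**Step 1: the stable directions.** If $N^s=0$, then $W$ is open and this step is unnecessary. Otherwise, let $\mathcal I$ be the ideal of $W$. Let $\pi:Y\to\Omega$ be the blow-up of $W$, with exceptional divisor $D$. For $k\ge0$,

$$R\pi_*\big(\pi^*E(-kD)\big)=\mathcal I^kE.$$

A point of $\pi^{-1}S$ is a line $\ell\subset N^s$, and the fibre of $\mathcal O(-D)$ there is $\ell^*$. On these fibres $\varphi^N$ is the transpose of $df^N|_\ell$, so it has norm at most $1/2$ for large $N$. Fix such an $N$. Then (8) holds for $\pi^*E(-kD)$ when $k$ is large.

By Lemma 5.1 and proper base change, $H^*_c(W,\mathcal I^kE)$ is $\lambda$-null. We may therefore replace $E$ by $E/\mathcal I^kE$. This sheaf has a filtration whose quotients are the following vector bundles on $W$:

$$G_j=E\otimes\operatorname{Sym}^j(\mathcal I/\mathcal I^2),\qquad 0\le j<k.$$

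Their restrictions to $S$ are $E|_S\otimes\operatorname{Sym}^j(N^s)^*$.

**Step 2: the unstable directions.** Let $G$ be one of the $G_j$. We show that $H^*_c(W,G)$ is $\lambda$-tame and that, for large $l$,

$$P_\lambda H_c^*(W,G)\preceq t^u\sum_{a=0}^{l-u}P_\lambda H^*\big(S,G|_S\otimes\operatorname{Sym}^aN^u\otimes\det N^u\big).\tag{10}$$

If $u=0$, then $W=S$ and this is clear. Otherwise, let $\sigma:Y\to W$ be the blow-up of $S$. Its exceptional divisor $D=\mathbb P(N^u)$ is the bundle of lines in $N^u$.

The fibre of $\mathcal O(D)$ at $\ell\in D$ is $\ell$. On it $\varphi^N$ is $df^{-N}$, a contraction for large $N$. By Lemma 5.1, $H_c^*(Y,\sigma^*G(lD))$ is $\lambda$-null for large $l$. Use the sequence

$$0\to\sigma^*G\to\sigma^*G(lD)\to\mathcal Q_l\to0$$

and the identity $R\sigma_*\sigma^*G=G$. The sheaf $\mathcal Q_l$ is coherent with compact support, so its cohomology is finite-dimensional. It follows that $H_c^*(W,G)$ is $\lambda$-tame, with

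$$H^q_c(W,G)_\lambda\cong H^{q-1}(Y,\mathcal Q_l)_\lambda.$$

The sheaf $\mathcal Q_l$ has a filtration with quotients $\sigma^*G\otimes\mathcal O_{\mathbb P(N^u)}(-b)$ for $1\le b\le l$. The only possibly nonzero direct image of $\mathcal O_{\mathbb P(N^u)}(-b)$ is

$$R^{u-1}\sigma_*\mathcal O_{\mathbb P(N^u)}(-b)=\operatorname{Sym}^{b-u}N^u\otimes\det N^u,$$

which vanishes for $b<u$. Now (5) gives (10).

**Step 3: conclusion.** For large $N$, the map $\varphi^N$ contracts both $(N^s)^*$ and $N^u$. Lemma 5.1 with $Y=S$ shows that

$$H^*\big(S,E|_S\otimes\operatorname{Sym}^j(N^s)^*\otimes\operatorname{Sym}^aN^u\otimes\det N^u\big)$$

is $\lambda$-null when $j+a$ is large. So the right side of B(2) is finite. For large $k$ and $l$, it equals the sum over $j<k$ of the right sides of (10). Step 1 and (5) give the inequality.

If $S$ is finite, the right side is a multiple of $t^u$. A nonzero error term $(1+t)Q$ would occupy at least two degrees, so equality holds. ∎

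### 5.3 Proof of Theorem B(3)

Choose $\gamma\in\Gamma$ with $|\gamma|<1$. We can write $2^{-n}=\gamma^kg$, where $g$ stays in a compact annulus and $k$ grows linearly with $n$. Thus $S$ is hyperbolic exactly when $\gamma$ has no eigenvalue of modulus one on $T_xX/T_xS$. In that case $N_x^s$ and $N^u_x$ are the sums of the generalized eigenspaces with eigenvalues of modulus less than one and greater than one, respectively. All eigenvalues of $\gamma$ on $(N_x^s)^*\oplus N_x^u$ have modulus greater than one, so $r_m(S)<\infty$.

Equivariant bundles on $S$ correspond to representations of the abelian group $\Gamma$. Each therefore has a filtration whose quotients are line bundles $L_\psi$ associated with characters $\psi$.

The bundle $L_\psi$ is invariant under translations, so it has degree zero. It has no cohomology unless it is holomorphically trivial. A trivializing section is a weight vector, and one of weight $m$ exists exactly when $\psi(g)=g^m$ on $\Gamma$. Translations act trivially on $H^*(S,\mathcal O)$, so in that case

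$$\operatorname{ch}H^*(S,L_\psi)=(1+t)z^m.$$

Now apply (5) and B(2). ∎

## 6. Hodge numbers and an example

*Proof of Corollary D.* Apply Theorems A and B(2) to $E=\Omega^p_X$. On a Morse set $S$ of index $u$, the bundle $E|_S\otimes\mathcal N$ is the direct sum of the bundles

$$\Omega_S^{\,p-b-c}\otimes\Lambda^b(N^s)^*\otimes\Lambda^{u-c}N^u\otimes\operatorname{Sym}^j(N^s)^*\otimes\operatorname{Sym}^aN^u .$$

On every summand except $\Omega_S^{p-u}$, the maps $\varphi^N$ tend to zero. Since $df^N$ is bounded on $TS$, Lemma 5.1 shows that these summands contribute nothing for $|\lambda|\ge1$. For the same reason, $\Omega^{p-u}_S$ contributes nothing for $|\lambda|>1$.

Hence $T$ has no eigenvalue of modulus greater than one on the Dolbeault cohomology of $X$ or of any $S_i$. The same argument for $f^{-1}$ excludes eigenvalues of modulus less than one. Summing the inequalities over $|\lambda|=1$ proves the corollary. ∎

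**Example.** Let $X=(\mathbb C^n\setminus0)/\langle\operatorname{diag}(a_1,\dots,a_n)\rangle$ be a Hopf manifold, where $0<|a_1|<\dots<|a_n|<1$ and the $a_i$ are multiplicatively independent. Let $\mathbb C^*$ act by scalars. There is no fixed point.

The coordinate axes give compact orbits $O_1,\dots,O_n$. A point with nonzero coordinates indexed by $J$ moves from $O_{\max J}$ to $O_{\min J}$, so these orbits form a Morse decomposition. The stabilizer of $O_i$ is generated by $a_i$, whose normal eigenvalues are $a_i/a_j$ for $j\ne i$. Thus $O_i$ is hyperbolic of index $i-1$.

For $E=\mathcal O$, the number $r_m(O_i)$ counts solutions in nonnegative integers $k_j$ of

$$\prod_{j>i}(a_j/a_i)^{k_j}\prod_{j<i}(a_i/a_j)^{k_j+1}=a_i^m .$$

The only solution has $i=1$, $m=0$ and all $k_j=0$. So (4) gives $\operatorname{ch}H^*(X,\mathcal O)\preceq1+t$. Since $H^0\neq0$, equality holds, which recovers the known cohomology. In this example the closed-orbit term is both necessary and sharp.

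## 7. Proof of Theorem C

**(a) ⇒ (b) ⇒ (c).** If there is no cycle, the fixed points can be ordered to form a Morse decomposition. Theorems A and B(1) give (b), which implies (c).

**(c) ⇒ (a).** Suppose the orbits of $x_1,\dots,x_k$ form a cycle. By the removable singularity theorem, each orbit map extends to $\mathbb P^1\to X$. Glue $0$ in the $i$-th copy of $\mathbb P^1$ to $\infty$ in the next, cyclically. This gives a connected nodal curve $C$ and a finite equivariant map $\nu:C\to X$.

Put $F=\nu_*\mathcal O_C$. Then $H^0(X,F)=\mathbb C$ has weight zero.

Only nodes of $C$ map to fixed points. At a node the local ring is $R=\mathbb C\{x,y\}/(xy)$, where $x$ has weight $-1$ and $y$ has weight $1$. Every homogeneous element of positive weight is a multiple of a power of $y$. Some homogeneous generator of $\mathfrak m_p$ is nonzero on the $y$-branch, so $\mathfrak a_pR$ has radical $(y)$.

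Consequently $H^*_{\mathfrak a_p}(F_p)$ is a sum of copies of

$$H^0_{(y)}(R)=x\mathbb C\{x\},\qquad H^1_{(y)}(R)=y^{-1}\mathbb C[y^{-1}].$$

Neither space contains weight zero. So (c) fails.

**(a) ⇒ (d).** By Theorems A and B(2), it suffices to show that the following property survives the blow-up of an invariant submanifold: every orbit has both limits, and the fixed components can be ordered to form a Morse decomposition.

An orbit outside the exceptional divisor has limits, because the map from $\mathbb P^1$ extending its image lifts to the blow-up. For an orbit inside the divisor, trivialize the normal bundle of the centre equivariantly near a limit point of its image. The orbit becomes $g\mapsto(gx,[gv])$, which has a limit.

Order the new fixed components first by the component to which they map. Then order them by the weight of the line bundle associated with the exceptional divisor. An orbit with non-fixed image decreases the first quantity. Every other non-fixed orbit lies in a projectivized normal space and decreases the second.

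**(d) ⇒ (a).** Suppose $X$ is smooth and has a cycle. We construct a counterexample to (d).

*Preparing the cycle.* Take a shortest cycle. Its orbit closures $C_1,\dots,C_k$ meet at distinct fixed points $p_i$, where $C_i$ arrives and $C_{i+1}$ leaves.

At $p_i$, the arriving and leaving branches have tangent lines of positive and negative weight, respectively. Blow up $p_i$. The projective line joining these two points of $\mathbb P(T_{p_i}X)$ is an orbit closure running from the first to the second. Inserting it gives a new cycle through distinct points. By repeating this, we may assume that $k\ge3$ and that each $C_i$ is smooth. Then $C=\bigcup C_i$ is a nodal cycle of rational curves.

At each node, averaging gives homogeneous coordinates $(x,y,z_1,\dots,z_{n-2})$ in which the arriving branch is the $x$-axis and the leaving branch is the $y$-axis. Their weights as functions satisfy $\operatorname{wt}x<0<\operatorname{wt}y$.

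After a further blow-up, the new node on the leaving branch has coordinates $(x/y,y,z/y)$. Repeating this produces a node at which all $\operatorname{wt}z_j<0$. Renumber so that this node is $p_k$.

*The line bundle.* Blow up $C_k$, and then the strict transforms of $C_{k-1},\dots,C_1$, in that order. Call the result $X'$. The reduced preimage $D$ of $C$ is a simple normal crossing divisor. Put $L=\mathcal O(-D)$.

The components of $D$ map onto the $C_i$ with connected fibres, and consecutive components meet. So the direct image of $\mathcal O_D$ is $\mathcal O_C$. By the Leray sequence, $H^1(D,\mathcal O_D)$ contains $H^1(C,\mathcal O_C)=\mathbb C$, which has weight zero. The exact sequence

$$H^1(X',\mathcal O)\to H^1(D,\mathcal O_D)\to H^2(X',L)$$

shows that weight zero occurs in $H^1(X',\mathcal O)$ or in $H^2(X',L)$. It remains to show that, for both bundles, the weight-zero part of the right side of (d) is concentrated in degree zero.

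*Fixed components meeting $D$.* At a fixed point, choose homogeneous coordinates $w_j$ with $D=\{w_1\cdots w_e=0\}$. Every weight of $L\otimes\mathcal N$ at this point is at most

$$\sum_{j\le e}\operatorname{wt}w_j-\sum_{\operatorname{wt}w_j>0}\operatorname{wt}w_j.\tag{11}$$

This number is negative if either of the following holds:

- (i) $\operatorname{wt}w_j<0$ for some $j\le e$;
- (ii) $\operatorname{wt}w_j>0$ for some $j>e$.

Every fixed point of $D$ lies over a node. We check that (i) or (ii) always holds.

At $p_i$ with $i<k$, the $y$-axis is blown up first. At every fixed point over the node, $y$ remains a coordinate and is not an equation of the exceptional divisor. So (ii) holds away from the point $q_0$ on the strict transform of the $x$-axis. Near $q_0$, the coordinates are $(x,y,z/x)$, the exceptional divisor is $\{x=0\}$, and the next centre is $\{y=z/x=0\}$. After that blow-up, $x$ still defines a component of $D$ at every point over $q_0$. This gives (i).

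At $p_k$, the $x$-axis is blown up first. The fibre has homogeneous coordinates $[y:z]$. A fixed point other than $q_0=[1:0]$ has $y=0$ and some $z_j\neq0$, and there the coordinate $y/z_j$ gives (ii). Near $q_0$, the next centre is $\{x=z/y=0\}$. All its defining coordinates have negative weight, so (i) holds over $q_0$.

Weights are constant along a fixed component. Hence components meeting $D$ contribute nothing in weight zero for $L$.

*The remaining contributions.* Near every other fixed component, $L=\mathcal O$. For $\mathcal O$, a component $Z$ contributes in weight zero only if $u(Z)=0$. In that case $Z$ attracts a nonempty open set, and so does its image $p\in X$. The points attracted to $p$ form a countable union of submanifolds of codimension $u(p)$, so $u(p)=0$.

Thus $p$ is not on the original cycle, and $X'\to X$ is an isomorphism near $p$. So $Z$ is a point and contributes only in degree zero. Therefore (d) fails for $\mathcal O$ in degree one or for $L$ in degree two. ∎

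## 8. Proof of Proposition E

We use a variant of Jurkiewicz's threefold. Let $e_1,e_2,e_3$ be the standard basis of $\mathbb Z^3$, with dual coordinates $\xi_j$. Put

$$v_1=(0,-2,-1),\qquad v_2=(-1,0,-2),\qquad v_3=(-2,-1,0).$$

With indices modulo $3$, consider the eight cones

$$\langle e_1,e_2,e_3\rangle,\quad\langle e_i,e_{i+1},v_i\rangle,\quad\langle e_{i+1},v_i,v_{i+1}\rangle,\quad\langle v_1,v_2,v_3\rangle .$$

They have the combinatorics of the faces of an octahedron. Up to cyclic symmetry there are four walls:

| Wall | Defining form | Values on the two opposite generators |
|---|---|---|
| $\langle e_1,e_2\rangle$ | $\xi_3$ | $1,\ -1$ |
| $\langle e_2,v_1\rangle$ | $\xi_1$ | $1,\ -1$ |
| $\langle e_2,v_2\rangle$ | $2\xi_1-\xi_3$ | $1,\ -1$ |
| $\langle v_1,v_2\rangle$ | $4\xi_1+\xi_2-2\xi_3$ | $1,\ -9$ |

So adjacent cones lie on opposite sides of their common wall. The vector $e_+=(1,1,1)$ lies only in the first cone. Hence the cones form a complete fan.

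All the cones except $\langle v_1,v_2,v_3\rangle$ are smooth. Resolve that cone without subdividing any smooth cone [CLS, Theorem 11.1.9]. Then subdivide $\langle e_1,e_2,e_3\rangle$ at $e_+$. Let $X$ be the resulting smooth complete toric threefold.

Let $D=D_1+D_2+D_3$ be the sum of the divisors of the rays $e_i$, and put $L=\mathcal O(-D)$. The $D_i$ meet pairwise in rational curves and have no common point. Structure sheaves of complete toric varieties have no higher cohomology. The Mayer–Vietoris sequence therefore gives

$$H^2(X,L)\cong H^1(D,\mathcal O_D)\cong\mathbb C,$$

with trivial torus action.

Let $\mathbb C^*$ act through a lattice vector $v$ whose direction is close to $-e_+$ and which lies in no plane spanned by a wall. The fixed points are then isolated. At the fixed point of a maximal cone, the tangent weights are the coefficients of $v$ in the generators of that cone.

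By (11), weight zero can occur in $M_p(L)$ only if the generators with negative coefficient are exactly those among $e_1,e_2,e_3$ that belong to the cone. A contribution in degree two thus requires a cone containing $e_i$ and $e_{i+1}$, with both of their coefficients negative and the third positive. For each $i$ there are two cones to check.

- In $\langle e_i,e_{i+1},e_+\rangle$, the coefficient of $e_+$ is negative.
- In $\langle e_i,e_{i+1},v_i\rangle$, we have $-e_+=-e_i+e_{i+1}+v_i$, so the coefficient of $e_{i+1}$ is positive.

Hence the coefficient of $t^2z^0$ is $0$ in $\sum_pM_p(L)$, but it is $1$ in $\operatorname{ch}H^*(X,L)$. ∎
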